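\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\F}[2]{F^{#1}_{(#2)}}
\newcommand{\E}[2]{E^{#1}_{(#2)}}
\newcommand{\V}[2]{V^{#1}_{(#2)}}
\newcommand{\lr}[3]{c^{#1}_{#2\,#3}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Stable branching rules from two null cones]{Stable branching rules from\\ a product of two null cones}
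\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $H$ be a complex reductive group. For rational $H$-modules $X$ and $Y$, with $Y$ irreducible, write $[X,Y]$ for the multiplicity of $Y$ in $X$. When $X$ runs through irreducible modules of a larger group $G$, a formula for these numbers is a \emph{branching rule} for $H\subset G$.

Littlewood \cite{Li1,Li2} expressed the rules for $O_n\subset GL_n$ and $Sp_{2n}\subset GL_{2n}$ through Littlewood--Richardson coefficients, for partitions with few enough rows. Howe, Tan and Willenbring \cite{HTW} proved rules of this kind for all ten families of classical symmetric pairs. They use dual pairs to turn each rule into a question about holomorphic discrete series, whose structure is known in a stable range.

This paper proves the ten rules by linear algebra. Call a tuple of vectors \emph{null} if all its inner products vanish. The branching multiplicities can be read from the $H$-invariant functions on the product of a cone of null tuples for $G$ and one for $H$. In the stable range the map recording the inner products has an affine linear section, and it follows that these invariants form a polynomial ring. This yields a single formula, Theorem~\ref{thm:rec}, and the ten rules are its expansions.

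The tools are complete reducibility, Witt's theorem, and the standard facts recalled in \S1.1 and \S1.2. The proof uses no character formula for $O_n$ or $Sp_{2n}$, no dual pairs or harmonic polynomials, and neither fundamental theorem of invariant theory. The disconnectedness of $O_n$ and the parity of $n$ need no separate argument.

Eight of the rules are proved exactly as stated in \cite{HTW}. The other two are false as printed there, and we prove them in the range assumed by the proofs in that paper; see \S1.3.

\subsection{Parametrization of Representations}
The notation is that of \cite{HTW}. A partition $\la$ has $\ell(\la)$ parts, its transpose is $\la'$, and $2\la=(2\la_1,2\la_2,\dots)$. Let $\bS_\la$ be the Schur functor. Put $\F{\la}{k}=\bS_\la(\C^k)$, which is zero if $\ell(\la)>k$. We write $\mcS$ for the symmetric algebra and $\mcP$ for polynomial functions.

\smallskip\noindent{\bf $\mathbf{GL_n}$ Representations:}
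For $\ell(\la^+)+\ell(\la^-)\le n$, the irreducible module $\F{(\la^+,\la^-)}{n}$ has highest weight $(\la^+_1,\la^+_2,\dots,-\la^-_2,-\la^-_1)$. Its dual is $\F{(\la^-,\la^+)}{n}$. Suppose that $L^+\subset\C^n$ and $L^-\subset(\C^n)^*$ annihilate each other and $\dim L^\pm\ge\ell(\la^\pm)$. Then $\F{(\la^+,\la^-)}{n}$ is the submodule of
\[
T^\la=\bS_{\la^+}(\C^n)\ot\bS_{\la^-}((\C^n)^*)
\]
generated by $\bS_{\la^+}(L^+)\ot\bS_{\la^-}(L^-)$. Indeed, this subspace is irreducible under the stabilizer of $(L^+,L^-)$ and contains a highest weight vector of the stated weight.

\smallskip\noindent{\bf $\mathbf{O_n}$ and $\mathbf{Sp_{2n}}$ Representations:}
For $\ell(\la)\le n/2$, the irreducible $O_n$-module $\E{\la}{n}$ consists of the traceless tensors in $T^\la=\bS_\la(\C^n)$. For $\ell(\la)\le n$, the irreducible $Sp_{2n}$-module $\V{\la}{2n}$ consists of the traceless tensors in $T^\la=\bS_\la(\C^{2n})$. This is Weyl's labelling \cite[\S\S17.3, 19.5]{FH}, and these modules are self-dual. If $L$ is an isotropic subspace with $\dim L\ge\ell(\la)$, then $\bS_\la(L)$ is non-zero and traceless, so it generates the module.

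\subsection{Littlewood--Richardson Coefficients}
Whenever $\ell(\la)\le k$ we have $[\F{\al}{k}\ot\F{\be}{k},\F{\la}{k}]=\lr{\la}{\al}{\be}$, for all partitions $\al,\be$. We need the following facts about general linear groups \cite[I.(5.9), I.(4.3), and I.5, Example~5]{Ma}:
\begin{gather}
\F{\la}{p+q}\cong\bigoplus_{\al,\be}\lr{\la}{\al}{\be}\,\F{\al}{p}\ot\F{\be}{q},\label{res}\\
\mcS(\C^p\ot\C^q)\cong\bigoplus_\de\F{\de}{p}\ot\F{\de}{q},\label{cauchy}\\
\mcS(\mcS^2\C^k)\cong\bigoplus_\de\F{2\de}{k},\qquad
\mcS(\wedge^2\C^k)\cong\bigoplus_\de\F{(2\de)'}{k}.\label{even}
\end{gather}
In terms of functions, the Cauchy formula \eqref{cauchy} says that $\mcP(\Hom(\C^k,X))$ is $\bigoplus_\la\bS_\la(X)^*\ot\F{\la}{k}$, where $\xi\ot u$ is the function $x\mapsto\xi(\bS_\la(x)u)$.

\subsection{The Stable Range of the Bilinear Form Rules}
Rules 2.4.1 and 2.4.2 are printed in the arXiv text of \cite{HTW} with separate bounds on $\ell(\la^+)$ and $\ell(\la^-)$, namely $\floor{n/2}$ for $O_n$ and $n$ for $Sp_{2n}$. These bounds do not suffice.
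\begin{enumerate}
\item[(a)] For $O_2\subset GL_2$ take $\la^+=\la^-=\mu=(2)$. The $GL_2$-module has $SO_2$-weights $4,2,0,-2,-4$, so $\E{\mu}{2}$ occurs once.
\item[(b)] For $Sp_4\subset GL_4$ take $\la^+=\la^-=\mu=(1,1)$. Identify $\mathfrak{sp}_4\subset\mathfrak{sl}_4$ with $\mathfrak{so}_5\subset\mathfrak{so}_6$. The $GL_4$-module becomes the space of traceless symmetric $2$-tensors on $\C^6$, which splits as $20=14+5+1$. So $\V{\mu}{4}=\C^5$ occurs once.
\end{enumerate}
In both cases the formula gives $2$, from $(\al,\be)=(\mu,\emptyset)$ and $(\emptyset,\mu)$. The proofs in \cite[\S4.4]{HTW} impose the bound on the \emph{sum} $\ell(\la^+)+\ell(\la^-)$, and we state the rules that way. What survives under the printed hypotheses is described in \S4.5.

\section{Statement of the results}

The rules are numbered as in \cite{HTW}. Each sum runs over all partitions in the indices that do not appear on the left.

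\medskip\noindent{\bf Main Theorem:}

\subsection{Diagonal:}
\subsubsection{$GL_n\subset GL_n\times GL_n$}
Let $p+q+r+s\le n$. Suppose that $\mu^+$, $\mu^-$, $\nu^+$, $\nu^-$, $\la^+$, $\la^-$ have at most $p$, $q$, $r$, $s$, $p+r$, $q+s$ parts respectively. Then
\[
\bigl[\F{(\mu^+,\mu^-)}{n}\ot\F{(\nu^+,\nu^-)}{n},\F{(\la^+,\la^-)}{n}\bigr]
=\sum\lr{\la^+}{\al_2}{\al_1}\lr{\mu^+}{\al_1}{\ga_1}\lr{\nu^-}{\ga_1}{\be_2}
\lr{\la^-}{\be_2}{\be_1}\lr{\mu^-}{\be_1}{\ga_2}\lr{\nu^+}{\ga_2}{\al_2}.
\]
\subsubsection{$O_n\subset O_n\times O_n$}
If $\ell(\la)$ and $\ell(\mu)+\ell(\nu)$ are at most $\floor{n/2}$, then
\[
\bigl[\E{\mu}{n}\ot\E{\nu}{n},\E{\la}{n}\bigr]=\sum\lr{\la}{\al}{\be}\lr{\mu}{\al}{\ga}\lr{\nu}{\be}{\ga}.
\]
\subsubsection{$Sp_{2n}\subset Sp_{2n}\times Sp_{2n}$}
If $\ell(\la)$ and $\ell(\mu)+\ell(\nu)$ are at most $n$, then
\[
\bigl[\V{\mu}{2n}\ot\V{\nu}{2n},\V{\la}{2n}\bigr]=\sum\lr{\la}{\al}{\be}\lr{\mu}{\al}{\ga}\lr{\nu}{\be}{\ga}.
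\]

\subsection{Direct Sum:}
\subsubsection{$GL_n\times GL_m\subset GL_{n+m}$}
Let $p+q\le\min(n,m)$. If $\la^+,\mu^+,\nu^+$ have at most $p$ parts and $\la^-,\mu^-,\nu^-$ have at most $q$ parts, then
\[
\bigl[\F{(\la^+,\la^-)}{n+m},\F{(\mu^+,\mu^-)}{n}\ot\F{(\nu^+,\nu^-)}{m}\bigr]
=\sum\lr{\ga^+}{\mu^+}{\nu^+}\lr{\ga^-}{\mu^-}{\nu^-}\lr{\la^+}{\ga^+}{\de}\lr{\la^-}{\ga^-}{\de}.
\]
\subsubsection{$O_n\times O_m\subset O_{n+m}$}
If $\la,\mu,\nu$ have at most $\frac12\min(n,m)$ parts, then
\[
\bigl[\E{\la}{n+m},\E{\mu}{n}\ot\E{\nu}{m}\bigr]=\sum\lr{\ga}{\mu}{\nu}\lr{\la}{\ga}{2\de}.
\]
\subsubsection{$Sp_{2n}\times Sp_{2m}\subset Sp_{2(n+m)}$}
If $\la,\mu,\nu$ have at most $\min(n,m)$ parts, then
\[
\bigl[\V{\la}{2(n+m)},\V{\mu}{2n}\ot\V{\nu}{2m}\bigr]=\sum\lr{\ga}{\mu}{\nu}\lr{\la}{\ga}{(2\de)'}.
\]

\subsection{Polarization:}
\subsubsection{$GL_n\subset O_{2n}$}
If $\la,\mu^+,\mu^-$ have at most $\floor{n/2}$ parts, then
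\[
\bigl[\E{\la}{2n},\F{(\mu^+,\mu^-)}{n}\bigr]=\sum\lr{\ga}{\mu^+}{\mu^-}\lr{\la}{\ga}{(2\de)'}.
\]
\subsubsection{$GL_n\subset Sp_{2n}$}
If $\la,\mu^+,\mu^-$ have at most $\floor{n/2}$ parts, then
\[
\bigl[\V{\la}{2n},\F{(\mu^+,\mu^-)}{n}\bigr]=\sum\lr{\ga}{\mu^+}{\mu^-}\lr{\la}{\ga}{2\de}.
\]

\subsection{Bilinear Form:}
\subsubsection{$O_n\subset GL_n$}
If $\ell(\la^+)+\ell(\la^-)$ and $\ell(\mu)$ are at most $\floor{n/2}$, then
\[
\bigl[\F{(\la^+,\la^-)}{n},\E{\mu}{n}\bigr]=\sum\lr{\mu}{\al}{\be}\lr{\la^+}{\al}{2\ga}\lr{\la^-}{\be}{2\de}.
\]
\subsubsection{$Sp_{2n}\subset GL_{2n}$}
If $\ell(\la^+)+\ell(\la^-)$ and $\ell(\mu)$ are at most $n$, then
\[
\bigl[\F{(\la^+,\la^-)}{2n},\V{\mu}{2n}\bigr]=\sum\lr{\mu}{\al}{\be}\lr{\la^+}{\al}{(2\ga)'}\lr{\la^-}{\be}{(2\de)'}.
\]

\subsection{Remarks:}
None of the formulas is new. The attributions below follow the fuller account in \cite[\S2.5]{HTW}.
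\begin{enumerate}
\item[(a)] {\bf Diagonal:} Newell \cite{Ne} and Littlewood \cite{Li3} for $O_n$ and $Sp_{2n}$, and King \cite{Ki2} for $GL_n$.
\item[(b)] {\bf Direct Sum:} King \cite{Ki1}, Koike \cite{Ko}, and Koike and Terada \cite{KT}.
\item[(c)] {\bf Polarization:} King \cite{Ki3}; see also \cite{KT}.
\item[(d)] {\bf Bilinear Form:} Littlewood \cite{Li1,Li2} when $\la^-$ is empty, and King \cite{Ki2} in general.
\end{enumerate}

The character-theoretic proofs in these sources combine formulas for the characters of each classical group with identities for series of Schur functions. Littlewood's two rules have also been treated through dual pairs \cite{DQ}, the Brauer algebra \cite{Ga}, a geometric construction \cite{Kn}, and crystals \cite{Kw}. Sam and Snowden \cite{SS} derive stable rules in categories of representations of infinite rank groups, and pass to finite rank by a specialization functor.

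The closest work is \cite{HTW}, with its sequel \cite{HTW2}. The right side of Theorem~\ref{thm:rec} is what remains in each case of \cite[\S4]{HTW} once a symmetric algebra has been cancelled. Our choice of auxiliary general linear groups, and the final expansions in \S4, are theirs. In \cite{HTW2} the multiplicities are collected into algebras, which are related to $GL$ tensor product algebras by means of dual pairs and filtrations.

The two propositions of \S3 are also classical in content, although we prove both. Proposition~\ref{prop:cone} is the known decomposition of functions on the null cone; see \cite{Ho}, \cite{DT} and \cite[\S3.2]{SSW}. Proposition~\ref{prop:inv} is a special case of Weyl's fundamental theorems \cite{We}. Finding invariants from a section and generic orbits is a standard method \cite{KP}, and adjoining null vectors to turn covariants into invariants is a form of the transfer principle (compare the case of $SO_3$ in \cite{Sh}). What we have not found in the literature is the use of the product of the two null cones, on which the section is linear, to obtain the branching rules directly.

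\section{Null Cones and Reciprocity}

\subsection{Frames}
For $G=O_n$ or $Sp_{2n}$, let $\bV$ be the defining module, with its form $\ip{\cdot}{\cdot}$. For $G=GL_n$, let $\bV=\C^n\oplus(\C^n)^*$, with the symmetric form $\ip{v+\xi}{v'+\xi'}=\xi'(v)+\xi(v')$. Put $\eps=1$ if the form is symmetric and $\eps=-1$ if it is skew.

For $O_n$ and $Sp_{2n}$, a \emph{frame} or \emph{coframe} of size $k$ is any $k$-tuple in $\bV$. For $GL_n$, a frame of size $(p,q)$ consists of $p$ vectors followed by $q$ covectors, and a coframe of $p$ covectors followed by $q$ vectors; here we put $k=p+q$. No linear independence is required. We treat tuples as matrices with columns in $\bV$, and write $\ip{x}{y}$ for the matrix $(\ip{x_i}{y_j})$. Table~I defines an algebra $A$ and a space $B$ of $k\times k$ matrices.

\begin{center}
{\bf Table I: Stable Sizes}\\[5pt]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
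$G$ & size is \emph{stable} if & $A$ & $B$\\ \hline
$O_n$ & $2k\le n$ & $\Mat_k$ & symmetric matrices\\ \hline
$Sp_{2n}$ & $k\le n$ & $\Mat_k$ & skew matrices\\ \hline
$GL_n$ & $p+q\le n$ & $\Mat_p\oplus\Mat_q$ &
$\left(\begin{smallmatrix}0&w\\ w^t&0\end{smallmatrix}\right)$, $w\in\Mat_{p,q}$\\ \hline
\end{tabular}
\end{center}

\noindent
Let $x$ be a frame, $y$ a coframe, $a,b\in A$ and $z\in B$. Then $xa$ and $yz$ are frames, $yb$ is a coframe, and
\[
\ip{x}{x}\in B,\qquad \ip{x}{y}\in A,\qquad \ip{xa}{yb}=a^t\ip{x}{y}b.
\]

Let $M$ be the space of frames, $N=\{x\in M:\ip{x}{x}=0\}$ the cone of null frames, and $N'$ the cone of null coframes. Let $K$ be the group of units of $A$, so $K=GL_k$ or $GL_p\times GL_q$. The group $G\times K$ acts on functions of frames or coframes by $((g,a)\phi)(x)=\phi(g^{-1}xa)$.

Fix a stable size. Stability is exactly what allows us to choose
\[
e\in N,\quad f\in N'\quad\text{with}\quad\ip{e}{f}=I.
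\]
For $GL_n$, given a basis $(v_i)$, take $e=(v_1,\dots,v_p,v_{p+1}^*,\dots,v_k^*)$ and $f=(v_1^*,\dots,v_p^*,v_{p+1},\dots,v_k)$.

A \emph{label} $\la$ is a partition with at most $k$ parts or, for $GL_n$, a pair $(\la^+,\la^-)$ with at most $p$ and $q$ parts. It determines the irreducible $G$-module $W^\la\subset T^\la$ of \S1.1, and the irreducible $K$-module $U^\la=\F{\la}{k}$ or $\F{\la^+}{p}\ot\F{\la^-}{q}$.

\begin{lem}[Witt]\label{lem:witt}
{\rm(a)} Two linearly independent tuples in $\bV$ with the same Gram matrix are conjugate under $G$. For $GL_n$ we assume that corresponding entries are both vectors or both covectors.

{\rm(b)} $N=GeA$ and $N'=GfA$.
\end{lem}

\begin{proof}
For $O_n$ and $Sp_{2n}$, (a) is Witt's theorem \cite[Theorem~3.9]{Ar}. For $GL_n$, apply the same row and column operations to both tuples, so that the matrix pairing vectors with covectors becomes $\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. In each tuple the vectors then extend to a basis whose dual basis contains the covectors, in the same positions for both tuples. Map one basis to the other.

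For (b), choose among the entries of $x\in N$ a basis of their span. By (a), some $g^{-1}\in G$ carries these entries to the corresponding entries of $e$. Then $g^{-1}x=ea$ with $a\in A$. Conversely, each $gea$ is null. The same argument applies to $N'$.
\end{proof}

\subsection{Functions and Invariants}

\begin{prop}\label{prop:cone}
As $G\times K$-modules,
\[
\mcP(N)\cong\bigoplus_\la(W^\la)^*\ot U^\la,\qquad
\mcP(N')\cong\bigoplus_\la W^\la\ot U^\la.
\]
\end{prop}

\begin{proof}
A frame $x$ is a linear map, or a pair of linear maps, so it induces a map $x^\la:U^\la\to T^\la$. By the Cauchy formula, $\mcP(M)=\bigoplus(T^\la)^*\ot U^\la$, where $\xi\ot u$ is the function $\xi(x^\la u)$. The ideal of $N$ is $K$-stable, so it equals $\bigoplus I^\la\ot U^\la$, where $I^\la$ is the annihilator of $\sum_{x\in N}x^\la(U^\la)$. Since $N=GeA$, this sum is the $G$-module generated by $e^\la(U^\la)$, which is $W^\la$ by \S1.1. Hence $(T^\la)^*/I^\la=(W^\la)^*$. Passing to coframes exchanges vectors and covectors, and so replaces $W^\la$ by its dual.
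\end{proof}

For a linear subspace $Z\subset B$, put $M_Z=\{x\in M:\ip{x}{x}\in Z\}$.

\begin{prop}\label{prop:inv}
The map $\Gamma(x,y)=(\ip{x}{x},\ip{x}{y})$ induces an isomorphism
\[
\Gamma^*:\mcP(Z\times A)\longrightarrow\mcP(M_Z\times N')^G.
\]
\end{prop}

\begin{proof}
Define $\sigma:B\times A\to M\times N'$ by
\[
\sigma(z,a)=\bigl(e+\tfrac12fz,\ fa\bigr).
\]
Then $\Gamma\sigma(z,a)=(\tfrac12(z+\eps z^t),a)=(z,a)$, so $\Gamma^*$ is injective.

By complete reducibility, an invariant on $M_Z\times N'$ extends to an invariant $\phi$ on $M\times N'$. It therefore suffices to show that $\phi=\phi\circ\sigma\circ\Gamma$. Let $\Gamma(x,y)=(z,a)$. The $2k$-tuples $(x,y)$ and $\sigma(z,a)$ both have Gram matrix
\[
\begin{pmatrix}z&a\\ \eps a^t&0\end{pmatrix}.
\]
If $a$ is invertible, so is this matrix. The two tuples are then linearly independent, hence conjugate by Lemma~\ref{lem:witt}(a), and $\phi(x,y)=\phi(\sigma(z,a))$.

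Such pairs $(x,y)$ are dense in $M\times N'$. Indeed, given any pair, write $y=gfb$ by Lemma~\ref{lem:witt}(b). The line $\tau\mapsto(x+\tau ge,\ gf(b+\tau I))$ lies in $M\times N'$ and passes through $(x,y)$. Along it, $a$ is a polynomial in $\tau$ with leading term $\tau^2I$, so $a$ is invertible for all but finitely many $\tau$.
\end{proof}

For a product of two classical groups, choose a stable size for each factor. Define $M,N,N',A,B,K$ as direct products, and $W^\la,U^\la$ as tensor products. Proposition~\ref{prop:cone} carries over by taking tensor products, and so does the identity $\phi=\phi\circ\sigma\circ\Gamma$ on $M\times N'$. Thus both propositions hold for products, the second for every subspace $Z\subset B$.

\subsection{Reciprocity}
Let $H\subset G$, each being a classical group or a product of two, and give each a stable size. Subscripts indicate the group.

\begin{thm}\label{thm:rec}
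Suppose that $M_G$ is identified with $M_H$ as an $H$-module, and that
\begin{enumerate}
\item[(i)] $K_G$ acts through an embedding $K_G\subset K_H$;
\item[(ii)] $N_G=\{x:\ip{x}{x}_H\in Z\}$ for a $K_G$-stable linear subspace $Z\subset B_H$.
\end{enumerate}
Then for all labels $\la$ of $G$ and $\mu$ of $H$,
\begin{equation}\label{rec}
\bigl[W_G^\la,\ W_H^\mu\bigr]=\bigl[\mcS(Z^*)\ot U_H^\mu,\ U_G^\la\bigr],
\end{equation}
where the right side is a multiplicity for $K_G$.
\end{thm}

\begin{proof}
We compute the $K_G\times K_H$-module $R=\mcP(N_G\times N'_H)^H$ twice. By Proposition~\ref{prop:cone},
\[
R\cong\bigoplus_{\la,\mu}\Hom_H(W_G^\la,W_H^\mu)\ot U_G^\la\ot U_H^\mu.
\]
By (ii), Proposition~\ref{prop:inv} for $H$, and the Cauchy formula,
\[
R\cong\mcP(Z)\ot\mcP(A_H)\cong\bigoplus_\mu\bigl(\mcS(Z^*)\ot U_H^\mu\bigr)\ot U_H^\mu.
\]
Since $\ip{xa}{yb}=a^t\ip{x}{y}b$, the group $K_G$ acts on the bracket and $K_H$ on the last factor. Compare the multiplicities of $U_G^\la\ot U_H^\mu$.
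\end{proof}

\section{Proofs}

We apply Theorem~\ref{thm:rec} with the data of Table~II. In every row the condition says that the size for $H$ is stable, and it implies that the size for $G$ is stable. It remains to check the last column and to expand \eqref{rec} by \S1.2.

\begin{center}
{\bf Table II: The Ten Pairs}\\[5pt]
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Rule & Size for $G$ & Size for $H$ & Condition & $Z^*$\\ \hline
2.1.1 & $(p,q),(r,s)$ & $(p+r,q+s)$ & $p+q+r+s\le n$ & $\C^p{\ot}\C^s\oplus\C^r{\ot}\C^q$\\
2.1.2 & $p,\ q$ & $p+q$ & $p+q=\floor{n/2}$ & $\C^p\ot\C^q$\\
2.1.3 & $p,\ q$ & $p+q$ & $p+q=n$ & $\C^p\ot\C^q$\\ \hline
2.2.1 & $(p,q)$ & $(p,q),(p,q)$ & $p+q\le\min(n,m)$ & $\C^p\ot\C^q$\\
2.2.2 & $k$ & $k,\ k$ & $k=\floor{\min(n,m)/2}$ & $\mcS^2\C^k$\\
2.2.3 & $k$ & $k,\ k$ & $k=\min(n,m)$ & $\wedge^2\C^k$\\ \hline
2.3.1 & $k$ & $(k,k)$ & $k=\floor{n/2}$ & $\wedge^2\C^k$\\
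2.3.2 & $k$ & $(k,k)$ & $k=\floor{n/2}$ & $\mcS^2\C^k$\\ \hline
2.4.1 & $(p,q)$ & $p+q$ & $p+q=\floor{n/2}$ & $\mcS^2\C^p\oplus\mcS^2\C^q$\\
2.4.2 & $(p,q)$ & $p+q$ & $p+q=n$ & $\wedge^2\C^p\oplus\wedge^2\C^q$\\ \hline
\end{tabular}}
\end{center}

\noindent
Take $p=\ell(\mu)$ in 2.1.2 and 2.1.3, and $p=\ell(\la^+)$ in 2.4.1 and 2.4.2. The hypotheses of the Main Theorem then ensure that all its partitions form labels.

\subsection{Proofs of the Diagonal Rules}
A frame for $G=H\times H$ is a pair $(x',x'')$ of frames for $H$. Merge them into one frame for $H$, so that $K_G$ is block diagonal in $K_H$. The pair is null when $\ip{x'}{x'}=\ip{x''}{x''}=0$. Thus $Z$ records the inner products of $x'$ with $x''$, as in the table.

For $O_n$ and $Sp_{2n}$, by \eqref{res} and \eqref{cauchy}, the right side of \eqref{rec} is
\[
\sum\lr{\la}{\al}{\be}\bigl[\F{\al}{p}\ot\F{\ga}{p},\F{\mu}{p}\bigr]\bigl[\F{\be}{q}\ot\F{\ga}{q},\F{\nu}{q}\bigr].
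\]
This gives 2.1.2 and 2.1.3. For $GL_n$, the same two formulas turn $\mcS(Z^*)\ot\F{\la^+}{p+r}\ot\F{\la^-}{q+s}$ into
\[
\bigoplus\lr{\la^+}{\al_1}{\al_2}\lr{\la^-}{\be_1}{\be_2}\,
(\F{\al_1}{p}\ot\F{\ga_1}{p})\ot(\F{\be_1}{q}\ot\F{\ga_2}{q})\ot
(\F{\al_2}{r}\ot\F{\ga_2}{r})\ot(\F{\be_2}{s}\ot\F{\ga_1}{s}).
\]
Taking the multiplicities of $\mu^+,\mu^-,\nu^+,\nu^-$ in the four brackets gives 2.1.1.

\subsection{Proofs of the Direct Sum Rules}
Split a frame for $G$ as $x=x'+x''$ along the two summands. Then $(x',x'')$ is a frame for $H$, and $K_G$ is diagonal in $K_H=K_G\times K_G$. Since $\ip{x}{x}=\ip{x'}{x'}+\ip{x''}{x''}$, we have $Z=\{(z,-z):z\in B_G\}\cong B_G$.

For the orthogonal and symplectic groups, the right side of \eqref{rec} is
\[
\sum\lr{\ga}{\mu}{\nu}\bigl[\F{\ga}{k}\ot\mcS(Z^*),\F{\la}{k}\bigr],
\]
and \eqref{even} gives 2.2.2 and 2.2.3. For the general linear group, by \eqref{cauchy}, it is
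\[
\sum\lr{\ga^+}{\mu^+}{\nu^+}\lr{\ga^-}{\mu^-}{\nu^-}
\bigl[\F{\ga^+}{p}\ot\F{\de}{p},\F{\la^+}{p}\bigr]\bigl[\F{\ga^-}{q}\ot\F{\de}{q},\F{\la^-}{q}\bigr],
\]
which gives 2.2.1.

\subsection{Proofs of the Polarization Rules}
Here $G$ preserves the form $\xi'(v)+\eps\,\xi(v')$ on $\C^n\oplus(\C^n)^*$. A frame $(v_i+\xi_i)$ for $G$ is a frame $(v_1,\dots,v_k,\xi_1,\dots,\xi_k)$ for $H$, and $K_G$ is diagonal in $K_H=GL_k\times GL_k$. With $w=(\xi_j(v_i))$, the Gram matrix for $G$ is $w+\eps w^t$. So $Z$ consists of the skew matrices $w$ for $O_{2n}$, and of the symmetric ones for $Sp_{2n}$. The right side of \eqref{rec} is
\[
\sum\lr{\ga}{\mu^+}{\mu^-}\bigl[\F{\ga}{k}\ot\mcS(Z^*),\F{\la}{k}\bigr],
\]
and \eqref{even} gives 2.3.1 and 2.3.2.

\subsection{Proofs of the Bilinear Form Rules}
Identify covectors with vectors by the form that defines $H$. A frame of size $(p,q)$ for $G$ becomes a frame of size $p+q$ for $H$, and $K_G$ is block diagonal in $K_H$. The frame is null for $G$ when its first $p$ entries are orthogonal to its last $q$. So $Z$ consists of the block diagonal matrices in $B_H$. Write $Z=Z_p\oplus Z_q$. By \eqref{res}, the right side of \eqref{rec} is
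\[
\sum\lr{\mu}{\al}{\be}\bigl[\F{\al}{p}\ot\mcS(Z_p^*),\F{\la^+}{p}\bigr]\bigl[\F{\be}{q}\ot\mcS(Z_q^*),\F{\la^-}{q}\bigr],
\]
and \eqref{even} gives 2.4.1 and 2.4.2. The Main Theorem is proved. \qed

\subsection{A Remark on the Printed Hypotheses}
This remark is not needed above. Let $G=GL_d$ and $H=O_d$ or $Sp_d$, and assume only that $p=\ell(\la^+)$, $q=\ell(\la^-)$ and $r=\ell(\mu)$ are each at most $d/2$. \emph{Then in 2.4.1 and 2.4.2 the left side is at most the right side, with equality if $p+q+r\le d$.} Compare \cite{EW} for the case of empty $\la^-$.

To see this, form $R$ from frames of size $(p,q)$ for $G$ and coframes of size $r$ for $H$. Both sizes are stable, so the first computation of $R$ is unchanged. Weyl's first fundamental theorem \cite{We} states that inner products generate the $H$-invariants of any number of vectors. Hence $R$ is a quotient of $\mcP(Z\times\Mat_{p+q,r})$. It is the whole ring if $p+q+r\le d$, because every symmetric, respectively skew, matrix of order at most $d$ is a Gram matrix. By \eqref{cauchy} and \S4.4, the multiplicity of $\F{\la^+}{p}\ot\F{\la^-}{q}\ot\F{\mu}{r}$ in this ring is the right side of the rule.

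\end{document}
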